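\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\conv}{conv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\eb}{\mathbf{e}}

\title{A short proof of the universal Scott inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balletti and Higashitani proved that Scott's inequality holds for every lattice polytope with $h^*_3=0$, whatever its dimension and degree.
We give a short proof of their theorem, including the description of the exceptional case.
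A rank count in the Ehrhart ring reduces the problem to polytopes of degree two, and projections along lattice segments reduce these to polygons.
Treutlein's theorem on polytopes of degree two is not assumed, and is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and main result}
Let $N\cong\Z^d$ be a lattice and let $P\subset N_\R=N\otimes\R$ be a $d$-dimensional polytope with vertices in $N$.
The \emph{$h^*$-polynomial} $h^*_P(t)=\sum_i h^*_it^i$ of $P$ is defined by
\[
1+\sum_{k\geq 1}|kP\cap N|\,t^k=\frac{h^*_P(t)}{(1-t)^{d+1}},
\]
and its degree is called the \emph{degree} of $P$. We write $h^*_i(P)$ when more than one polytope is involved.
For a polygon, $h^*_2$ counts the interior lattice points, and the following bound is classical.

\begin{thm}[Scott \cite{Sco76}]\label{thm:Scott}
A lattice polygon with $h^*_2\geq1$ satisfies $h^*_1\leq 3h^*_2+3$, unless it is unimodularly equivalent to $\conv(\{\orig,3\eb_1,3\eb_2\})$, for which $(h^*_1,h^*_2)=(7,1)$.
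\end{thm}

Treutlein \cite{Tre10} extended this bound to polytopes of degree two in all dimensions.
Balletti and Higashitani \cite{BH18} then found that the vanishing of the single coefficient $h^*_3$ is enough. They call the resulting inequality \emph{universal}, since it refers neither to the dimension nor to the degree.
To state their result, let $\widetilde N\subseteq N$ be the affine lattice generated by $P\cap N$. Following \cite{HKN16}, the \emph{spanning polytope} $\widetilde P$ is $P$ regarded as a lattice polytope with respect to $\widetilde N$.

\begin{thm}[Main Theorem, {\cite[Theorem~1.4 and Proposition~5.1]{BH18}}]\label{thm:main}
For every $d$-dimensional lattice polytope $P$ with $h^*_3=0$, one of the following holds:
\begin{enumerate}
\item\label{main:1} $h^*_2=0$;
\item\label{main:2} $h^*_1\leq 3h^*_2+3$;
\item\label{main:3} $h^*_1=7$ and $h^*_2=1$.
\end{enumerate}
In case \eqref{main:3}, $\widetilde P$ is unimodularly equivalent to $\conv(\{\orig,3\eb_1,3\eb_2,\eb_3,\ldots,\eb_d\})$, the $(d-2)$-fold lattice pyramid over the triangle of Theorem~\ref{thm:Scott}.
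\end{thm}

The proof in \cite{BH18} rests on three substantial results: the theorem of Hofscheier--Katth\"an--Nill that the $h^*$-vector of a spanning polytope has no internal zeros \cite{HKN16}, the Batyrev--Nill classification of polytopes of degree one \cite{BN07}, and Treutlein's theorem. A separate computation is then needed when $\widetilde P$ is a Lawrence prism.
Treutlein's own proof is a case analysis of facets, which uses \cite{BN07}, Howe's theorem on empty $3$-polytopes and a bound for neighborly polytopes.
The first of the three results was later strengthened in \cite{HKN17} by means of the Uniform Position Principle, but we know of no earlier proof of Theorem~\ref{thm:main} that avoids Treutlein's theorem.

The proof given here uses none of these results. Besides Theorem~\ref{thm:Scott}, it needs only Ehrhart--Macdonald reciprocity and the Cohen--Macaulay property of Ehrhart rings. It has two steps.
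\begin{itemize}
\item If $h^*_3=0$ and $h^*_2\leq h^*_1$, then $\widetilde P$ has the $h^*$-polynomial $1+h^*_1t+h^*_2t^2$ and the integer decomposition property (Proposition~\ref{prop:reduction}).
\item Such a polytope, if $h^*_2\geq 1$, can be projected step by step onto a polygon with an interior lattice point, without increasing $h^*_2$ or decreasing $h^*_1-h^*_2$ (Lemma~\ref{lem:projection}).
\end{itemize}

Both steps have precedents, and the idea of passing to $\widetilde P$ is taken from \cite{BH18}.
For $P$ of degree two, the first step is a theorem of Katth\"an--Yanagawa \cite[Corollary~1.2]{KY19}, who apply Green's vanishing theorem to the canonical module. Our rank count is an elementary version of their argument, carried out in a submodule which the condition $h^*_3=0$ provides.
The second step is modeled on the projection of a Gorenstein polytope along a special simplex, due to Bruns--R\"omer \cite{BR07} and Batyrev--Nill \cite{BN08}. There the $h^*$-polynomial is preserved, whereas here we have only inequalities. A count of interior points similar to ours, for a face rather than a projection, appears in \cite[Lemma~2.2]{Tre10}.

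\subsection{Organization of the paper}
Section~\ref{sec:background} states the standard facts that we use. The two steps are carried out in Sections~\ref{sec:reduction} and~\ref{sec:two}, and together they give the alternatives \eqref{main:1}--\eqref{main:3}. Section~\ref{sec:special} identifies $\widetilde P$ in case \eqref{main:3}.


\section{Standard facts in Ehrhart Theory}\label{sec:background}

\subsection{Interior lattice points}
We write $P^\circ$ for the interior of $P$. The first assertion below is immediate from the definition of $h^*_P$, and the second follows from Ehrhart--Macdonald reciprocity; see \cite[Chapters~3 and~4]{BR15}.

\begin{prop}\label{prop:properties}
Let $P$ be a lattice polytope of dimension $d$ and degree $s$. Then $h^*_1=|P\cap N|-d-1$. The least $k\geq1$ with $kP^\circ\cap N\neq\emptyset$ is $k=d+1-s$, and for this $k$ one has $|kP^\circ\cap N|=h^*_s$.
\end{prop}

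Evaluating the facet inequalities of $P$ shows that, for any points $x_1,\ldots,x_k\in P$,
\begin{equation}\label{eq:interior}
x_1+\cdots+x_k\in kP^\circ\iff\text{no facet of $P$ contains all of $x_1,\ldots,x_k$}.
\end{equation}

\subsection{The Ehrhart ring}
The \emph{Ehrhart ring} of $P$ is the graded domain $R=\bigoplus_{k\geq0}R_k$, where $R_k$ is the $\C$-span of the Laurent monomials $X^aT^k$ with $a\in kP\cap N$. Let $B=\C[R_1]$ be the subalgebra generated in degree one.
The equality $R=B$ says that each lattice point of each $kP$ is a sum of $k$ lattice points of $P$. This is the \emph{integer decomposition property}.

The ring $R$ has dimension $d+1$ and is a finite $B$-module. By Noether normalization, it is therefore finite over a polynomial ring $S=\C[\theta_0,\ldots,\theta_d]$ with all $\theta_i\in R_1$.

\begin{thm}[Hochster \cite{Hoc72}; see also {\cite[Section~6.3]{BH93}}]\label{thm:Hochster}
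The ring $R$ is Cohen--Macaulay. Thus, for every $S$ as above, $R$ is a free $S$-module with a homogeneous basis having exactly $h^*_i$ elements of degree $i$ for each $i$.
\end{thm}


\section{Reduction to the degree two case}\label{sec:reduction}

\begin{prop}\label{prop:reduction}
Let $P$ be a lattice polytope with $h^*_3=0$ and $h^*_2\leq h^*_1$. Then $\widetilde P$ has the integer decomposition property, and $h^*_{\widetilde P}(t)=1+h^*_1t+h^*_2t^2$.
\end{prop}
\begin{proof}
Fix $S$ and a homogeneous basis of $R$ as in Theorem~\ref{thm:Hochster}. Let $U\subseteq B$ be the $S$-span of the basis elements of degree at most one, let $y_1,\ldots,y_{h^*_2}$ be the basis elements of degree two, and put
\[
M=U\oplus Sy_1\oplus\cdots\oplus Sy_{h^*_2}.
\]
No basis element has degree three, so $M$ contains $R_0,\ldots,R_3$. As $M$ is generated in degrees at most two, this gives $R_1M\subseteq M$. Hence $BM\subseteq M$, and in particular $B\subseteq M$.

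We claim that $B_2=R_2$. If not, choose a nonzero linear form $\ell$ on $R_2$ that vanishes on $B_2\supseteq U_2$. It extends to a nonzero $S$-linear map $\varphi\colon M\to S$ with $\varphi(U)=0$ and $\varphi(y_j)=\ell(y_j)$.
A product of two basis elements of $U$ lies in $U$ or in $B_2$, so $\varphi(fU)=0$ for all $f\in U$. Since $U$ has rank $1+h^*_1>h^*_2$, the $S$-linear map
\[
U\longrightarrow S^{h^*_2},\qquad f\longmapsto\bigl(\varphi(fy_1),\ldots,\varphi(fy_{h^*_2})\bigr)
\]
has some $f\neq0$ in its kernel. Then $fM\subseteq\ker\varphi$. But $fM\cong M$ because $R$ is a domain, while $\ker\varphi$ has smaller rank than $M$. This proves the claim. It follows that $B=M$, so $B$ has rank $1+h^*_1+h^*_2$ over $S$.

Translate $P$ so that $\orig\in P\cap N$, and let $\widetilde R$ be the Ehrhart ring of $\widetilde P$. Then $B\subseteq\widetilde R\subseteq R$, so these three rings agree in degrees at most two, and $h^*_i(\widetilde P)=h^*_i$ for $i\leq2$.
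By the definition of $\widetilde N$, the domains $B$ and $\widetilde R$ have the same field of fractions. Both are finite over $S$, so they have the same rank over $S$.
Theorem~\ref{thm:Hochster} for $\widetilde P$ now gives $\sum_ih^*_i(\widetilde P)=1+h^*_1+h^*_2$, whence $h^*_i(\widetilde P)=0$ for $i\geq3$. Thus $\widetilde R$ is generated over $S$ in degrees at most two, and so $\widetilde R=B$.
\end{proof}


\section{The degree two case}\label{sec:two}

\subsection{Projection along a lattice segment}
We call a $d$-dimensional lattice polytope \emph{admissible} if it has degree two and contains lattice points $v_1,\ldots,v_{d-1}$ that do not lie on a common facet.
A polytope $P$ of degree two with the integer decomposition property is admissible: write a lattice point of $(d-1)P^\circ$ as $v_1+\cdots+v_{d-1}$ and apply \eqref{eq:interior}.

Let $P$ be admissible with $d\geq3$. Then $v_1\neq v_2$, since otherwise $v_2+\cdots+v_{d-1}$ would be a lattice point of $(d-2)P^\circ$, contrary to Proposition~\ref{prop:properties}.
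Let $u\in N$ be the primitive vector pointing from $v_1$ towards $v_2$, and set
\begin{equation}\label{eq:projection}
\pi\colon N_\R\longrightarrow N_\R/\R u,\qquad Q=\pi(P).
\end{equation}
Then $Q$ is a $(d-1)$-dimensional lattice polytope with respect to $\pi(N)$, and $Q^\circ=\pi(P^\circ)$.

\begin{lem}\label{lem:projection}
The polytope $Q$ is admissible, and
\[
h^*_2(Q)\leq h^*_2(P),\qquad h^*_1(P)-h^*_1(Q)\leq h^*_2(P)-h^*_2(Q).
\]
\end{lem}
\begin{proof}
Let $A=\{a\in P\cap N: a+u\in P\}$, and note that $v_1\in A$. On each line parallel to $u$, all lattice points of $P$ but the last belong to $A$. Hence $|P\cap N|-|A|\leq|Q\cap\pi(N)|$, that is,
\begin{equation}\label{eq:h1}
h^*_1(P)-h^*_1(Q)\leq|A|-1.
\end{equation}

Let $k\geq1$ and let $y$ be a lattice point of $kQ^\circ$. Choose $x\in kP^\circ$ with $\pi(x)=y$, and then $\lambda\in[0,1)$ such that $\hat y=x+\lambda u$ lies in $N$. For every $a\in A$ we have $a+\lambda u\in P$, so
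\begin{equation}\label{eq:lift}
\hat y+a=x+(a+\lambda u)\in(k+1)P^\circ\cap N.
\end{equation}
Since $P$ has degree two, this forces $k\geq d-2$.
On the other hand, the $d-2$ points $\pi(v_2),\ldots,\pi(v_{d-1})$ do not lie on a common facet of $Q$, for the preimage of such a facet would be a proper face of $P$ containing all the $v_i$. So their sum lies in $(d-2)Q^\circ$. By Proposition~\ref{prop:properties}, $Q$ has degree two, and it is admissible.

Now take $k=d-2$, and let $Y$ consist of one lift $\hat y$ for each of the $h^*_2(Q)$ lattice points of $kQ^\circ$. By \eqref{eq:lift}, the sumset $Y+A$ is contained in $(d-1)P^\circ\cap N$. Therefore
\begin{equation}\label{eq:h2}
h^*_2(P)\geq|Y+A|\geq|Y|+|A|-1=h^*_2(Q)+|A|-1.
\end{equation}
The middle inequality holds because, in a lexicographic order on $N$, the sets $Y+\min A$ and $\max Y+A$ have exactly one common point. Both assertions follow from \eqref{eq:h1}, \eqref{eq:h2} and $|A|\geq1$.
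\end{proof}

\begin{ex}
Let $\Delta=\conv(\{\orig,\eb_1,\eb_2\})$ and let $P\subset\R^3$ be the convex hull of $3\Delta\times\{0\}$ and $\Delta\times\{1\}$, so that $h^*_P(t)=1+9t+3t^2$. For $v_1=(1,1,0)$ and $v_2=(0,0,1)$ we get $Q\cong3\Delta$ and $|A|=3$. Both \eqref{eq:h1} and \eqref{eq:h2} are equalities.
\end{ex}

\subsection{A proof of the inequality}

\begin{prop}\label{prop:admissible}
Let $P$ be an admissible polytope with $h^*_1>3h^*_2+3$. Then $(h^*_1,h^*_2)=(7,1)$. If $d\geq3$, the polytope $Q$ of \eqref{eq:projection} also has $(h^*_1(Q),h^*_2(Q))=(7,1)$.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d=2$ being Theorem~\ref{thm:Scott}. For $d\geq3$, Lemma~\ref{lem:projection} gives
\[
4\leq h^*_1(P)-3h^*_2(P)\leq h^*_1(Q)-3h^*_2(Q)-2\bigl(h^*_2(P)-h^*_2(Q)\bigr)\leq h^*_1(Q)-3h^*_2(Q).
\]
By induction $(h^*_1(Q),h^*_2(Q))=(7,1)$, so the last expression equals $4$ and equality holds throughout. Hence $h^*_2(P)=1$ and $h^*_1(P)=7$.
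\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Suppose that $h^*_3=0$ and that \eqref{main:1} and \eqref{main:2} both fail. Then $1\leq h^*_2\leq h^*_1$. By Proposition~\ref{prop:reduction}, $\widetilde P$ is admissible and has the same $h^*_1$ and $h^*_2$ as $P$. Proposition~\ref{prop:admissible}, applied to $\widetilde P$, gives \eqref{main:3}.
\end{proof}


\section{The exceptional case \texorpdfstring{\eqref{main:3}}{(3)}}\label{sec:special}

It remains to lift Scott's triangle back through the projections.

\begin{prop}\label{prop:last}
An admissible polytope $P$ with $(h^*_1,h^*_2)=(7,1)$ contains a triangle $\conv(\{p,p+3e,p+3f\})$, where $p,e,f\in N$ and $e,f$ are linearly independent.
\end{prop}
\begin{proof}
For $d=2$ this is Theorem~\ref{thm:Scott}. Let $d\geq3$ and keep the notation of \eqref{eq:projection}. We first show that
\begin{equation}\label{eq:fibre}
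x\in P,\quad \pi(x)\in\pi(N),\quad \pi(x)\neq\pi(v_2)\quad\Longrightarrow\quad x\in N.
\end{equation}
If $x\notin N$, then $x+\lambda u\in N$ for some $0<\lambda<1$. The point $v_1+\lambda u$ lies strictly between $v_1$ and $v_2$, so a facet containing it contains both of them. By \eqref{eq:interior}, the lattice point
\[
x+(v_1+\lambda u)+v_3+\cdots+v_{d-1}
\]
lies in $(d-1)P^\circ$. As $h^*_2=1$, it must be $v_1+v_2+\cdots+v_{d-1}$. Thus $x+\lambda u=v_2$ and $\pi(x)=\pi(v_2)$, which proves \eqref{eq:fibre}.

By Lemma~\ref{lem:projection}, Proposition~\ref{prop:admissible} and induction, $Q$ contains a triangle of the required form. Choose arbitrary points of $P$ over its three vertices and write them as $p$, $p+3e$, $p+3f$, with $p,e,f\in N_\R$. The vectors $e,f$ are linearly independent because their images are.
The points $p,\ p+e,\ p+2e,\ p+3e$ of $P$ project to four distinct lattice points, so by \eqref{eq:fibre} at least three of them lie in $N$. Two of these three are consecutive, hence $p,e\in N$. In the same way $f\in N$.
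\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
In case \eqref{main:3}, Proposition~\ref{prop:reduction} shows that $\widetilde P$ is admissible with $h^*$-polynomial $1+7t+t^2$. So $\widetilde P$ has exactly $d+8$ lattice points, and it contains a triangle as in Proposition~\ref{prop:last}, with respect to $\widetilde N$.
Ten of its lattice points are $p+ie+jf$ with $i,j\geq0$ and $i+j\leq3$. Call the remaining ones $w_3,\ldots,w_d$.
Together these points generate $\widetilde N$ affinely, so the $d$ vectors $e,f,w_3-p,\ldots,w_d-p$ generate the lattice $\widetilde N-p$ of rank $d$, and form a basis of it. In this basis,
\[
\widetilde P-p=\conv(\{\orig,3\eb_1,3\eb_2,\eb_3,\ldots,\eb_d\}).\qedhere
\]
\end{proof}

If $P$ itself has degree two, then in case \eqref{main:3} both $P$ and $\widetilde P$ have normalized volume $h^*_P(1)=9$, so $\widetilde N=N$. Thus Treutlein's theorem \cite{Tre10} follows as well, with its description of the exceptional polytopes.


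\begin{thebibliography}{99}

\bibitem{BH18}
Gabriele Balletti and Akihiro Higashitani.
\newblock Universal inequalities in Ehrhart theory.
\newblock {\em Israel J. Math.}, 227:843--859, 2018. arXiv:1703.09600.

\bibitem{BN07}
Victor Batyrev and Benjamin Nill.
\newblock Multiples of lattice polytopes without interior lattice points.
\newblock {\em Mosc. Math. J.}, 7(2):195--207, 2007.

\bibitem{BN08}
Victor Batyrev and Benjamin Nill.
\newblock Combinatorial aspects of mirror symmetry.
\newblock {\em Contemp. Math.}, 452:35--66, 2008. arXiv:math/0703456.

\bibitem{BR15}
Matthias Beck and Sinai Robins.
\newblock {\em Computing the continuous discretely}.
\newblock Undergraduate Texts in Mathematics. Springer, New York, second edition, 2015.

\bibitem{BH93}
Winfried Bruns and J\"urgen Herzog.
\newblock {\em Cohen--Macaulay rings}.
\newblock Cambridge Studies in Advanced Mathematics 39. Cambridge University Press, 1993.

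\bibitem{BR07}
Winfried Bruns and Tim R\"omer.
\newblock $h$-vectors of Gorenstein polytopes.
\newblock {\em J. Combin. Theory Ser. A}, 114(1):65--76, 2007. arXiv:math/0508392.

\bibitem{Hoc72}
Melvin Hochster.
\newblock Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes.
\newblock {\em Ann. of Math. (2)}, 96:318--337, 1972.

\bibitem{HKN16}
Johannes Hofscheier, Lukas Katth\"an, and Benjamin Nill.
\newblock Ehrhart theory of spanning lattice polytopes.
\newblock {\em Int. Math. Res. Not. IMRN}, 2018. arXiv:1608.03166.

\bibitem{HKN17}
Johannes Hofscheier, Lukas Katth\"an, and Benjamin Nill.
\newblock Spanning lattice polytopes and the Uniform Position Principle.
\newblock arXiv:1711.09512, 2017.

\bibitem{KY19}
Lukas Katth\"an and Kohji Yanagawa.
\newblock Graded Cohen--Macaulay domains and lattice polytopes with short $h$-vector.
\newblock arXiv:1907.07214, 2019.

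\bibitem{Sco76}
Paul~R. Scott.
\newblock On convex lattice polygons.
\newblock {\em Bull. Austral. Math. Soc.}, 15(3):395--399, 1976.

\bibitem{Tre10}
Jaron Treutlein.
\newblock Lattice polytopes of degree 2.
\newblock {\em J. Combin. Theory Ser. A}, 117(3):354--360, 2010. Numbering as in arXiv:0706.4178.

\end{thebibliography}

\end{document}
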